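\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\numberwithin{equation}{section}

\title{Minimal instantons and Ulrich bundles on the Veronese double cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

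\begin{abstract}
Let $X$ be a Fano threefold of Picard rank one, index two and degree one. We identify Ulrich bundles of every rank on $X$ with pairs of commuting matrices of ternary forms satisfying a Weierstrass equation, and we classify the minimal instanton sheaves on $X$. For general $X$, their moduli space has exactly three irreducible components, of dimensions $5$, $5$ and $7$, and the moduli space of stable Ulrich bundles of rank four is reducible. We also determine the singularities of the moduli space of minimal instanton bundles on every smooth quartic double solid.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Faenzi \cite{Fa} and Kuznetsov \cite{Ku} carried the theory of mathematical instantons from $\pP^3$ to other Fano threefolds. We work over $\C$.

\begin{defn}
Let $X$ be a Fano threefold of Picard rank one and index two. An \emph{instanton bundle} is a stable rank $2$ bundle $E$ with $c_1(E)=0$ and $H^1(E(-1))=0$. It is \emph{minimal} if $c_2(E)=2$. An \emph{Ulrich bundle} is a vector bundle $F$ with $H^*(F(-j))=0$ for $j=1,2,3$.
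\end{defn}

These threefolds have degree $1\leqslant d\leqslant 5$. Write $M_d$ for the moduli space of Gieseker-semistable sheaves $E$ with Chern character $(2,0,-2,0)$ and $H^1(E(-1))=0$. Write $I(X)\subset M_d$ for the open subscheme of minimal instanton bundles. Druel \cite{D} described $M_3$, and Qin \cite{Q1}\cite{Q2} described $M_5$ and $M_4$. All three are smooth irreducible fivefolds. In \cite{Q}, Qin identified them with Bridgeland moduli spaces in the Kuznetsov component and pointed out that descriptions of $M_2$ and $M_1$ were missing. Feyzbakhsh, Liu and Zhang \cite{FLZ} have since classified the sheaves in $M_2$.

We treat the remaining case $d=1$. Put $R=\C[x_0,x_1,x_2]$. Then $X$ is a \emph{Veronese double cone}, that is, a smooth hypersurface
\begin{align}\label{eqX}
z^2=f(y):=y^3+ay+b,\qquad a\in R_4,\ b\in R_6,
\end{align}
in $\pP(1,1,1,2,3)$. The line bundle $\cO_X(1)$ has a base point, so one cannot study Ulrich bundles through a finite linear projection to $\pP^3$. We use the base point itself as a substitute.

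\begin{thm}\label{main1}
On every smooth $X$ of degree one, the category of Ulrich bundles is equivalent to the category of triples $(V,A,B)$, where $V$ is a finite dimensional vector space, $A\in\End(V)\otimes R_2$, $B\in\End(V)\otimes R_3$, and
\begin{align}\label{eqM}
AB=BA,\qquad B^2=A^3+aA+b.
\end{align}
The equivalence holds in families. The bundle has rank $\dim V$. It is Gieseker-stable if and only if no nonzero proper subspace of $V$ is invariant under $A$ and $B$.
\end{thm}

In rank two, this describes instantons by sums of squares.

\begin{thm}\label{main2}
For every smooth $X$ of degree one there is an isomorphism of schemes
\[
I(X)\cong\{(q,c)\in R_2\times R_3^{\oplus3}: c_1^2+c_2^2+c_3^2=f(q)\}/\SO_3 .
\]
For general $X$ this is a smooth irreducible affine fivefold. For some smooth $X$ it is singular.
\end{thm}

Proposition \ref{class} classifies the other sheaves in $M_1$, again for every smooth $X$. The outcome differs sharply from that for $d\geqslant3$.

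\begin{thm}\label{main3}
For general $X$ of degree one, $M_1$ has exactly three irreducible components. One is the closure of $I(X)$, of dimension $5$. The general points of the other two are the sheaves
\[
\ker\big(H^0(T)\otimes\cO_X\to T\big),
\]
where $T$ is a line bundle with $H^*(T(-1))=0$ on a smooth curve of degree $2$ and genus $1$, respectively $2$. These components have dimensions $5$ and $7$.
\end{thm}

On a cubic threefold, the moduli space of Ulrich bundles of any given rank at least two is irreducible \cite{FP}. The analogous statement fails in degree one.

\begin{thm}\label{main4}
For general $X$ of degree one, the moduli space of stable Ulrich bundles of rank $4$ has a generically smooth component of the expected dimension $17$, and another component of dimension at least $18$.
\end{thm}

Sums of squares also govern the case $d=2$.

\begin{thm}\label{main5}
Let $X$ be the double cover of $\pP^3$ branched along a smooth quartic $g=0$. Then
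\[
I(X)\cong\{(q_1,\dots,q_5)\in H^0(\cO_{\pP^3}(2))^{\oplus5}: \textstyle\sum q_i^2=g\}/\SO_5 .
\]
This scheme is smooth of dimension $5$ outside finitely many ordinary double points. It is singular if and only if $g$ is a sum of four squares.
\end{thm}

These results do not describe the whole Bridgeland moduli space of class $2[\cI_l]$ for $d=1$. They also leave open the questions about rank two instantons of higher charge.

\subsection*{Other related work}
Petkovi\'c and Rota \cite{PR} described the Bridgeland moduli space of class $[\cI_l]$ for $d=1$. The description of Ulrich bundles on cyclic covers by matrix roots, which we use for $d=2$, goes back to work on generalized Clifford algebras \cite{vdB}; see \cite{NP} for double planes. The relation between sums of few squares and Noether--Lefschetz divisors of K3 surfaces appears in \cite{BHORS}. For very ample polarizations, the analogue of Lemma \ref{stable} is in \cite{CH}. The first step of our classification, passage to the double dual, follows \cite{D}.

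\section{Review on the Veronese double cone}
In Sections 2 to 6, $X$ is the smooth threefold (\ref{eqX}). Its Picard group is generated by $H=\cO_X(1)$, with $H^3=1$ and $\omega_X=\cO_X(-2)$.

The forms $x_0,x_1,x_2$ cut out a single reduced point $o$. They define an affine morphism
\[
p:X\setminus\{o\}\to\pP^2,
\]
which exhibits $X\setminus\{o\}$ as the hypersurface (\ref{eqX}) in the total space of $\cO(2)\oplus\cO(3)$. In particular, a closed subscheme of $X$ missing $o$ is finite over $\pP^2$. The closure $C_t$ of $p^{-1}(t)$ is an integral curve of degree one and arithmetic genus one. It is smooth at $o$, and $\cO_{C_t}(1)=\cO_{C_t}(o)$.

An integral curve of degree one through $o$ lies in every member of $|H|$ through a second point of the curve, so it is some $C_t$. An integral curve of degree one missing $o$ maps isomorphically onto a line in $\pP^2$, and we call it a \emph{line}. For general $X$, the lines form an irreducible surface $\Sigma$ \cite{Ti}. They sweep out a dense subset of $X$, so a general line has trivial normal bundle.

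We call a sheaf \emph{acyclic} if all its cohomology vanishes. We use the following known facts.
\begin{enumerate}
\item[(F1)] Every instanton bundle has $c_2\geqslant2$. If $E$ is minimal, then $E(1)$ is Ulrich \cite[Lemma 3.1, Corollary 3.2]{Ku}. This holds for all $d$.
\item[(F2)] A rank two reflexive sheaf on a smooth threefold has $c_3\geqslant0$, with equality exactly when it is locally free \cite[Proposition 2.6]{Ha}.
\item[(F3)] The space of morphisms of given degree from $\pP^1$ to a smooth quadric fourfold is irreducible \cite{KP}.
\item[(F4)] Let $\delta$ be a squarefree binary form of degree $2w$. Traceless $2\times2$ matrices of binary forms of degree $w$ with square $\delta$ form a principal $\PGL_2$-bundle over the complement of the theta divisor in the Jacobian of the curve $u^2=\delta$ \cite[Th\'eor\`eme 1.4]{Be}.
\end{enumerate}
By Riemann--Roch, a rank two sheaf $E$ with $c_1=0$ satisfies
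\[
\chi(E)=2-c_2+\tfrac12c_3,\qquad \chi(E(-1))=\tfrac12c_3,\qquad \chi(E,E)=4-4c_2 .
\]

\section{Ulrich bundles and commuting matrices}
Giving a triple as in Theorem \ref{main1} is the same as giving a coherent sheaf $G$ on $X$ whose support misses $o$ and for which $p_*G=V\otimes\cO_{\pP^2}$. The matrices $A$ and $B$ record multiplication by $y$ and $z$.

\begin{prop}\label{equiv}
For an Ulrich bundle $F$, the evaluation map fits into an exact sequence
\begin{align}\label{ev}
0\to H^0(F)\otimes\cO_X\to F\to\cL\to0 .
\end{align}
The functor $F\mapsto G=\cL(1)$ is an equivalence from Ulrich bundles to triples. It takes rank to $\dim V$ and is compatible with families.
\end{prop}
\begin{proof}
Let $F$ have rank $r$. The Koszul complex of $x_0,x_1,x_2$ gives
\[
0\to F(-3)\to F(-2)^{3}\to F(-1)^{3}\to F\to F|_o\to0 .
\]
Hence $H^0(F)\cong F|_o$, and $F$ has no higher cohomology. The evaluation map is thus an isomorphism at $o$. So it is injective, and the support of $\cL$ misses $o$.

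By (\ref{ev}), both $\cL$ and $\cL(-1)$ are acyclic. So $p_*G$ is right orthogonal to $\cO(1)$ and $\cO(2)$, and Beilinson's theorem gives $p_*G=V\otimes\cO$. Since $F(-2)$ is acyclic,
\[
\dim V=h^2(\cL(-2))=r\,h^3(\cO_X(-2))=r .
\]

Conversely, let $G$ come from a triple and put $\cL=G(-1)$. This sheaf is Cohen--Macaulay of dimension two. Let $\cL^D=\cExt^1(\cL,\cO_X)$. Duality for the finite map from the support of $G$ to $\pP^2$ gives
\[
p_*\cL^D=p_*\cExt^1(G,\omega_X)(3)=V^*\otimes\cO .
\]
In particular $\cL^D$ is globally generated, and $\Ext^*(\cL,\cO_X)$ equals $V^*$, placed in degree one. Form the universal extension
\[
0\to V\otimes\cO_X\to F\to\cL\to0 .
\]
The map $V^*\otimes\cO_X\to\cL^D$ is surjective, so $\cExt^i(F,\cO_X)=0$ for $i>0$. Thus $F$ is locally free, and
\[
0\to F^\vee\to V^*\otimes\cO_X\to\cL^D\to0
\]
is exact. Since $H^*(\cO_X)=R_0$ and $H^*(\cO_X(1))=R_1$, the bundles $F^\vee$ and $F^\vee(1)$ are acyclic. By Serre duality, so are $F(-2)$ and $F(-3)$. The bundle $F(-1)$ is acyclic because $\cO_X(-1)$ and $\cL(-1)$ are. Hence $F$ is Ulrich, and its defining sequence is (\ref{ev}).

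For any Ulrich bundle $F$, the acyclicity of $F^\vee$ shows that (\ref{ev}) is the universal extension. For two Ulrich bundles we have
\[
\Hom(F,F')=\Hom(F,\cL')=\Hom(\cL,\cL'),
\]
because $F^\vee$ and $\cL'$ are acyclic. So the two constructions are inverse equivalences.

In a flat family the evaluation map is injective on each fibre, so its cokernel is flat. Each of $H^*(F)$, $H^*(G)$ and $\Ext^*(\cL,\cO_X)$ is concentrated in one degree. They therefore form vector bundles on the base and commute with base change.
\end{proof}

The next lemma completes the proof of Theorem \ref{main1}.

\begin{lem}\label{stable}
Every Ulrich bundle $F$ is Gieseker-semistable. It is stable if and only if its triple is irreducible.
\end{lem}
\begin{proof}
The Hilbert polynomial of $F$ is $r\binom{m+3}{3}$. The Koszul complex of two linear forms shows that $F(-1)|_{C_t}$ is acyclic for every $t$. Let $\mathfrak m$ be the ideal of $o$. A section of $F(m)\otimes\mathfrak m^{m+1}$ restricts on $C_t$ to a section of $F(-1)|_{C_t}$, so it is zero. After trivializing $\cO_X(1)$ near $o$, we get an injection
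\begin{align}\label{jets}
H^0(F(m))\hookrightarrow F/\mathfrak m^{m+1}F .
\end{align}

Let $F'\subset F$ be saturated of rank $s$. The $\mathfrak m$-adic filtration of $F$ induces a filtration of $F'$. By the Artin--Rees lemma, its associated graded module $N\subset F|_o\otimes R$ has rank $s$. A general projection $F|_o\to\C^s$ embeds $N$ in $R^s$, so $\dim N_j\leqslant s\binom{j+2}{2}$. By (\ref{jets}),
\[
h^0(F'(m))\leqslant\sum_{j\leqslant m}\dim N_j\leqslant s\binom{m+3}{3}.
\]
This proves semistability.

Suppose equality holds for $m\gg0$. Then $\dim N_0=s$. Moreover, for such $m$, every section of $F(m)$ whose $m$-jet comes from $F'$ is a section of $F'(m)$. Apply this to $x_0^mv$, where $v\in H^0(F)$ and $v(o)\in N_0$. As $F'$ is saturated, we get $v\in H^0(F')$.

Hence $h^0(F')=s$, and $\cL'=F'/(H^0(F')\otimes\cO_X)$ is a subsheaf of $\cL$. The subsheaf $p_*\cL'(1)\subset V\otimes\cO$ has the Hilbert polynomial of $\cO^s$. It is therefore $V'\otimes\cO$ for an invariant subspace $V'$ of dimension $s$.

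Conversely, a nonzero proper invariant subspace gives a nonzero map to $F$ from an Ulrich bundle of smaller rank. Both are semistable with the same reduced Hilbert polynomial, so $F$ is not stable.
\end{proof}

\section{Minimal instanton bundles}
This section proves Theorem \ref{main2}. Let $\cZ_X$ be the affine scheme of solutions $(q,c)$ of $\sum c_i^2=f(q)$.

\begin{prop}
The group $\SO_3$ acts freely on $\cZ_X$, with quotient $I(X)$.
\end{prop}
\begin{proof}
By (\ref{ev}), an Ulrich bundle $F$ of rank two has $c_1(F)=2H$. So $E=F(-1)$ has $c_1=0$, no sections and $\chi(E)=0$. It is thus a minimal instanton. The converse is (F1).

The determinant of the evaluation map of $F$ is a section of $\cO_X(2)$ which is nonzero at $o$. Up to a unit it is $y-q$, with $q\in R_2$. It annihilates $\cL$, so $A=q$ is scalar and $B^2=f(q)$.

The sextic $f(q)$ is not a square. Otherwise the divisor $y=q$ would be a sum of two members of $|H|$, and would contain $o$. Hence the traceless part $B_0$ of $B$ is nonzero. The traceless part of $B^2$ is $\tr(B)B_0$, so $\tr(B)=0$. These arguments also work over a local base ring, since a polynomial with a unit coefficient is not a zero divisor.

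Write $B=\sum c_i\sigma_i$, where the $\sigma_i$ are the Pauli matrices. Then $B^2=\sum c_i^2$, and $\PGL_2=\SO_3$ acts on $c$ in the standard way. The action is free because instantons are simple.
\end{proof}

\begin{prop}\label{irred}
For general $X$, the scheme $\cZ_X$ is smooth and irreducible of dimension $8$.
\end{prop}
\begin{proof}
The schemes $\cZ_X$ are fibres of the map
\[
\phi:\cZ=R_2\times R_3^{\oplus3}\times R_4\to R_4\times R_6,\qquad (q,c,a)\mapsto\Big(a,\sum c_i^2-q^3-aq\Big),
\]
from $\mathbb A^{51}$ to $\mathbb A^{43}$. Suppose the $c_i$ have no common zero. Then $R/(c)$ is Gorenstein with socle in degree $6$. So $d\phi$ is surjective whenever $3q^2+a\notin(c)$. Thus $\phi$ is dominant, and its general fibre is smooth of pure dimension $8$.

On a general fibre, the points where $c$ has no common zero are dense. At such a point, the solutions of $\sum c_i\dot c_i=0$ in cubics are the Koszul relations, which are tangent to the $\SO_3$-orbit. Hence every component of $\cZ_X$ projects onto a dense subset of a hypersurface in $R_2$.

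Let $\cW\subset\cZ\times_\phi\cZ$ be the open set of tuples $(q,c,q',c',a)$ for which $c$ has no common zero and the conic $\Gamma=\{q=q'\}$ is smooth. It is defined by
\[
a(q-q')=\sum c_i^2-\sum c_i'^2-(q^3-q'^3).
\]
This equation has a solution $a$, necessarily unique, exactly when $\sum c_i^2=\sum c_i'^2$ on $\Gamma$. In other words, $(c,c')$ must define a morphism of degree $6$ from $\Gamma\cong\pP^1$ to a smooth quadric fourfold. The restriction map $R_3\to H^0(\cO_\Gamma(3))$ is surjective. So by (F3), the fibre of $\cW$ over $(q,q')$ is irreducible. It depends only on $q-q'$, and $\GL_3$ acts transitively on nondegenerate quadratic forms. Therefore $\cW$ is irreducible.

Now let $Z_1,Z_2$ be components of the geometric generic fibre of $\phi$, with associated hypersurfaces $\Delta_1,\Delta_2\subset R_2$. We claim that $\cW$ meets $Z_1\times Z_2$. If not, $\Delta_1-q'$ equals the discriminant cubic for every $q'\in\Delta_2$. That cubic would then be invariant under a nonzero translation. This is impossible, because the origin is its only triple point.

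So the square of the generic fibre is irreducible over the function field of the base. If the geometric generic fibre had several components, the products $Z_i\times Z_i$ and the products $Z_i\times Z_j$ with $i\neq j$ would form two nonempty Galois-invariant sets of components. This is a contradiction.
\end{proof}

It remains to find a singular example. Take $c_i=x_{i-1}^3$ and $g=\sum c_i^2$. Choose $q_0\in R_2\setminus\{0\}$ so that the sextic $g+4q_0^3$ is smooth. Then the threefold
\[
z^2=y^3+3q_0y^2+g
\]
is smooth, and a translation of $y$ puts it in the form (\ref{eqX}). Consider the solution $(0,c)$. Pass to a slice for $\SO_3$ and eliminate the remaining variations of $c$. This presents $I(X)$ locally as a hypersurface in $R_2$. Its equation begins with the quadratic form
\[
q\mapsto 3q_0q^2\in(R/(c))_6\cong\C,
\]
which is nonzero by Gorenstein duality. So $I(X)$ is singular at this point, and Theorem \ref{main2} is proved.

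\section{Description of the moduli space $M_1$}
Let $L\subset\pP^2$ be a line. A solution $(A,B)$ of (\ref{eqM}) in $2\times2$ matrices of forms on $L$ defines a sheaf $T$ on $X$, supported away from $o$, with $p_*T=\cO_L^2$. This sheaf is stable exactly when $A$ and $B$ have no common constant eigenvector. We single out three types of one-dimensional sheaves:
\begin{enumerate}
\item[(T0)] $T=\cO_{\pP^1}(1)$ on a smooth rational curve of degree $2$;
\item[(T1)] $T$ is stable and given by $(L,A,B)$, where $A$ is not scalar and $B=c+\ell A$ for forms $c,\ell$ on $L$ of degrees $3,1$;
\item[(T2)] $T$ is stable and given by $(L,A,B)$, where $A$ is scalar.
\end{enumerate}
In each case $T$ is globally generated, $h^0(T)=2$, and $T(-1)$ is acyclic. Put
\[
E_T=\ker\big(H^0(T)\otimes\cO_X\to T\big).
\]

\begin{prop}\label{class}
Let $X$ be any smooth Veronese double cone. The stable sheaves in $M_1$ are the minimal instanton bundles and the sheaves $E_T$ with $T$ of type \textup{(T0)}, \textup{(T1)} or \textup{(T2)}. The strictly semistable ones are the extensions of two ideal sheaves of lines.
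\end{prop}
\begin{proof}
Let $E$ be semistable with Chern character $(2,0,-2,0)$ and $H^1(E(-1))=0$.

\emph{Step 1: the double dual.} Semistability and $\chi(E(-1))=0$ show that $E(-1)$ is acyclic. Put $T=E^{\vee\vee}/E$. Since $H^0(E^{\vee\vee}(-1))=0$, we have $H^0(T(-1))=0$. So $T$ is zero or pure of dimension one, and
\[
0\leqslant\tfrac12c_3(E^{\vee\vee})=\chi(E^{\vee\vee}(-1))=\chi(T(-1))\leqslant0 .
\]
Hence $E^{\vee\vee}$ is locally free, and $T(-1)$ and $E^{\vee\vee}(-1)$ are acyclic. If $T=0$, then $E$ is a minimal instanton, because a section would destabilize it.

Assume $T\neq0$. Then $c_2(E^{\vee\vee})\leqslant1$, so $E^{\vee\vee}$ has a nonzero section by (F1). Every such section gives a sequence
\[
0\to\cI_Z\to E\to\cI_{Z'}\to0,\qquad \cO_Z\subset T,
\]
and semistability forces $\deg Z\in\{1,2\}$.

If $\deg Z=1$, semistability gives $\chi(\cO_Z)\geqslant1$, so $Z$ is a line. Then $\cO_{Z'}(-1)$ is acyclic, so $Z'$ is also a line. Every strictly semistable $E$ arises in this way.

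Assume from now on that $E$ is stable, so that $\deg Z=2$ for every section. Then $c_2(E^{\vee\vee})=0$, the sections vanish nowhere, and $E^{\vee\vee}=\cO_X^2$. We have $H^1(T)=0$ because $H^1(T(-1))=0$. So $h^0(T)=2$, and $E$ is the kernel of the evaluation map of $T$. A subsheaf of $T$ of degree one with $\chi\geqslant1$ would have a section, contradicting $\deg Z=2$. Thus $T$ is stable. It is an $\cO_Z$-module, generically isomorphic to $\cO_Z$.

\emph{Step 2: the support.} Suppose $Z$ is integral. If $o\in Z$, then $Z$ is smooth at $o$ and projects isomorphically onto a line. Indeed, $Z$ is not contracted by $p$, and the moving part of $|H|$ on $Z$ has degree $2-\mathrm{mult}_oZ$. If $o\notin Z$, then $Z$ maps isomorphically onto a conic or maps onto a line. When $Z\cong\pP^1$, the sheaf $T$ has type (T0).

Suppose $Z$ is not integral. Let $\Gamma$ be a component of $Z_{\mathrm{red}}$, and let $K$ be the kernel of $T\to T|_\Gamma/\text{torsion}$. Then $K$ has degree one, and $\chi(K)\leqslant0$ by stability. A linear form $h$ vanishing on $\Gamma$ defines a map $T(-1)\to K$. If it were nonzero, its image would have $\chi\geqslant1$ by the stability of $T(-1)$, and would have finite colength in $K$. This is impossible, so $h$ annihilates $T$. In particular $\Gamma$ is not a curve $C_t$, since $C_t$ is cut out by linear forms. So every component of $Z$ is a line, and $o\notin Z$.

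Thus, outside type (T0), $T$ misses $o$ and is annihilated by the equation of a line $L\subset\pP^2$. As $T(-1)$ is acyclic, $p_*T=\cO_L^2$. So $T$ is given by some $(L,A,B)$.

\emph{Step 3: the matrices.} If $A$ is scalar, $T$ has type (T2). Otherwise, write the traceless part of $A$ as $\alpha W$, where the entries of $W$ have degree $w\leqslant2$ and no common factor. The traceless part of $B$ commutes with $W$, so it equals $\beta W$ for a form $\beta$. If $\alpha$ divides $\beta$, then $T$ has type (T1). Stability excludes $w=0$.

The remaining case is $w=1$ with $\alpha,\beta$ coprime. Then $Z$ is the plane conic $u^2=-\det W$. If it were singular, $W$ would have a linear form $\lambda$ as an eigenvalue. The rank one linear matrix $W-\lambda$ would have constant kernel or constant image, contradicting stability. So $T$ has type (T0).

\emph{Step 4: the converse.} Let $T$ have one of the three types. Then $E_T$ has the required Chern character and $E_T(-1)$ is acyclic. Its saturated rank one subsheaves of slope zero are the annihilators $\cI_Z$ of nonzero sections of $T$. Such a $Z$ cannot be a line, as $T$ is stable, and the support of $T$ contains no $C_t$. So $\deg Z=2$, and $E_T$ is stable. Extensions of ideal sheaves of lines clearly belong to $M_1$.
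\end{proof}

Let $S_i\subset M_1$ be the locus of sheaves $E_T$ of type (T$i$).

\begin{lem}\label{S12}
For general $X$, the loci $S_1$ and $S_2$ are irreducible of dimensions $5$ and $7$. A general sheaf of type \textup{(T$i$)}, for $i=1,2$, is a line bundle on a smooth curve of genus $i$.
\end{lem}
\begin{proof}
Consider the homogeneous map
\[
\det:\mathfrak{sl}_2\otimes H^0(\cO_{\pP^1}(w))\to H^0(\cO_{\pP^1}(2w)).
\]
Identify $\mathfrak{sl}_2$ with $\mathrm{Sym}^2\C^2$. The zero fibre consists of the elements $h\,u\otimes u$, where $u$ is a pair of forms of some degree $k$ and $\deg h=w-2k$. It has dimension $w+2$, the difference between the dimensions of source and target. So $\det$ is flat.

Pull this map back along an irreducible family of forms whose general member is squarefree. By flatness and (F4), the total space is irreducible. The stable matrices modulo $\PGL_2$ add $w-1$ to the dimension of the base.

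A sheaf of type (T2) is given by $L$, a quadratic form $A=q$ on $L$, and a traceless $B$ with $B^2=f(q)$. The pairs $(L,q)$ form an irreducible variety of dimension $5$. For general $(L,q)$, the curve $z^2=f(q)$ is a general member of $|-2K_D|$ on the smooth del Pezzo surface $D=\overline{p^{-1}(L)}$. It is therefore smooth of genus $2$. Taking $w=3$ gives $\dim S_2=7$.

For type (T1), the characteristic polynomial $P_A(y)$ is the minimal polynomial of $A$. Hence
\[
f(y)-(c+\ell y)^2=P_A(y)(y-y_0)
\]
for a quadratic form $y_0$ on $L$. The equations $y=y_0$ and $z=c+\ell y_0$ define a line $l\subset X$ over $L$. Conversely, any line $l$ and any $\ell$ determine $c$ and $P_A$. The pairs $(l,\ell)$ form a rank two vector bundle over $\Sigma$, which is irreducible of dimension $4$.

For general $(l,\ell)$, the support of $T$ is a general member of $|-3K_D-l|=|-K_D+l'|$, where $l'$ is the image of $l$ under $z\mapsto-z$. This system is the pullback of the anticanonical system of the surface obtained by contracting $l'$. So the support is smooth of genus $1$. Taking $w=2$ gives $\dim S_1=5$.
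\end{proof}

\begin{lem}\label{S0}
For general $X$ we have $\dim S_0\leqslant4$.
\end{lem}
\begin{proof}
We count smooth rational curves of degree two. By Step 2 above, such a curve lies in a member $D$ of $|H|$, or else misses $o$ and maps isomorphically onto a conic.

For general $X$, every $D$ has only Du Val singularities, since $a|_L$ and $b|_L$ never vanish to orders $4$ and $6$ at one point. On the minimal resolution of $D$ our curve has self-intersection zero, so it moves in a pencil. These curves therefore form a family of dimension at most $3$.

A curve of the second kind is given by a conic together with sections $y$ and $z$ of degrees $4$ and $6$ on it. This makes $5+5+7=17$ parameters. Containing the curve imposes $13$ independent conditions on $b$, because $R_6\to H^0(\cO_{\pP^1}(12))$ is surjective. So on a general $X$ these curves form a family of dimension at most $4$.
\end{proof}

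\begin{proof}[Proof of Theorem \ref{main3}]
A stable $E\in M_1$ has $\Ext^3(E,E)=0$. So every component through $E$ has dimension at least $1-\chi(E,E)=5$.

The strictly semistable locus is the image of $\Sigma\times\Sigma$, so it is irreducible of dimension $4$. Let $l,l'$ be general lines. Then
\[
\Ext^1(\cI_l,\cI_l)=H^0(N_l)=\C^2,\qquad \Ext^2(\cI_l,\cI_l)=H^1(N_l)=0 .
\]
We have $\Ext^*(\cI_l,\cO_X)=\C\oplus\C[-1]$. As the lines are disjoint, $\Ext^*(\cI_l,\cO_{l'})=\C$, and hence $\Ext^*(\cI_l,\cI_{l'})=\C[-1]$. By Luna's slice theorem, $M_1$ is smooth of dimension $5$ at $\cI_l\oplus\cI_{l'}$. So the strictly semistable locus is not a component.

By Propositions \ref{irred} and \ref{class} and the two lemmas, $M_1$ is the union of the irreducible sets $\overline{I(X)}$, $\overline{S_1}$ and $\overline{S_2}$. Since $I(X)$ is open, it remains to show that $S_1\not\subset\overline{S_2}$.

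The curves cut on members of $|H|$ by sections of $\cO_X(2)$ form a complete flat family, of degree $2$ and arithmetic genus $2$. So every stable sheaf in $\overline{S_2}$ fails to be locally free along such a curve. A general sheaf in $S_1$ fails to be locally free exactly along a smooth curve of degree $2$ and genus $1$. It therefore does not lie in $\overline{S_2}$.
\end{proof}

\section{Ulrich bundles of rank four}
\begin{proof}[Proof of Theorem \ref{main4}]
Let $F$ be an Ulrich bundle of rank two on a general $X$. By Theorem \ref{main2}, $\dim\Ext^1(F,F)=5$. As $\chi(F,F)=-4$ and $\Ext^3(F,F)=0$, we get $\Ext^2(F,F)=0$. So the stack of Ulrich bundles is smooth at $F\oplus F$.

By Theorem \ref{main1} and Luna's slice theorem, the stack is \'etale locally modelled there on $[\End(\C^2)^{\oplus5}/\GL_2]$. A general point of this model has a closed orbit and scalar stabilizer. The corresponding triples are irreducible. They give a generically smooth component of dimension $20-3=17$ in the moduli space of stable Ulrich bundles.

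For the other component, choose anticommuting $4\times4$ matrices $\gamma_1,\dots,\gamma_5$ with $\gamma_i^2=1$. They generate $\End(\C^4)$. Every solution of
\begin{align}\label{five}
c_1^2+\dots+c_5^2=f(q),\qquad q\in R_2,\ c_i\in R_3,
\end{align}
gives a triple with $A=q$ and $B=\sum c_i\gamma_i$. It is irreducible when the $c_i$ are linearly independent.

Suppose the $c_i$ are independent and $c_1,c_2,c_3$ have no common zero. By Gorenstein duality in $R/(c_1,c_2,c_3)$, the five cubics generate $R_6$. So the map $(q,c,a)\mapsto(a,\sum c_i^2-q^3-aq)$ is smooth at such points. For general $X$, the solutions of (\ref{five}) of this kind therefore form a nonempty variety of dimension $6+50-28=28$.

The isomorphism class of the triple determines $q$. Since $\tr(\gamma_i\gamma_j)=4\delta_{ij}$, it also determines the tensor $\sum c_i\otimes c_i$, and hence determines $c$ up to $\mathrm O_5$. So these stable bundles fill a locus of dimension at least $28-10=18$.
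\end{proof}

\section{Quartic double solids}
\begin{proof}[Proof of Theorem \ref{main5}]
Let $\pi:X\to\pP^3$ be the cover $y^2=g$, and put $P_j=H^0(\cO_{\pP^3}(j))$. Let $E$ be a minimal instanton with trivialized determinant. By (F1) and Beilinson's theorem, $\pi_*E(1)=V\otimes\cO$ with $\dim V=4$. Multiplication by $y$ is a matrix $Y\in\End(V)\otimes P_2$ with $Y^2=g$.

The wedge product on $E(1)$ takes values in $\cO_X(2)=\pi^!\cO_{\pP^3}$. By duality for $\pi$, it amounts to a symplectic form on $V$ for which $Y$ is self-adjoint. The traceless self-adjoint operators form the standard representation of $\mathrm{Sp}_4/\{\pm1\}=\SO_5$. They have a basis $\gamma_1,\dots,\gamma_5$ as in Section 6.

Write $Y=q_0+\sum q_i\gamma_i$. Then $Y^2=g$ says that $q_0q_i=0$ for $i\geqslant1$ and $q_0^2+\sum q_i^2=g$. As $g$ is not a square, $q_0=0$. Conversely, a solution of $\sum q_i^2=g$ defines a maximal Cohen--Macaulay sheaf $E(1)$ of rank two on $X$. It is an Ulrich bundle with determinant $\cO_X(2)$, so $E$ is a minimal instanton. Both constructions work in families, which gives the stated isomorphism. The action of $\SO_5$ is free because instantons are simple.

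Since $g$ is smooth, the $q_i$ have no common zero and $g$ is not a sum of three squares. There are two cases.

Suppose the $q_i$ are linearly independent. Four general combinations of them form a regular sequence. The quotient algebra is Gorenstein with Hilbert function $(1,4,6,4,1)$, and the remaining quadric is nonzero in it. So the five quadrics generate $P_4$. The map $q\mapsto\sum q_i^2$ is then smooth at $q$, and $I(X)$ is smooth of dimension $50-35-10=5$.

Suppose the $q_i$ are linearly dependent. The tensor $\sum q_i\otimes q_i$ then has rank exactly four, so we may move $q$ by $\SO_5$ to make $q_5=0$. Let $\bar P$ be the Gorenstein algebra defined by the regular sequence $q_1,\dots,q_4$. The differential of $q\mapsto\sum q_i^2$ has cokernel $\bar P_4\cong\C$. Its kernel, modulo the tangent space to the orbit, is the six-dimensional space $\bar P_2$ of variations of $q_5$. So $I(X)$ is locally a hypersurface in $\bar P_2$ whose equation begins with $u\mapsto u^2\in\bar P_4$. This form is nondegenerate by Gorenstein duality, and the point is an ordinary double point.

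Such points are isolated, hence finite in number. They exist exactly when $g$ is a sum of four squares, as for the Fermat quartic.
\end{proof}

\end{document}
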